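# Arctic melt ponds and climate bifurcations at arbitrary noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melt ponds darken Arctic sea ice, and their growth feeds back on temperature. Sudakov, Vakulenko and Golden showed that an energy balance model which includes the fractal transition in pond geometry can have three equilibria. Their criterion assumes vanishing noise, linearized radiation and instantaneous adjustment of the ponds. We remove these three assumptions. For all parameter values the model has at most three equilibria. Its bifurcation curve is exactly S-shaped below a unique critical noise level and monotone above it, and an explicit inequality decides whether this level is positive. Every trajectory converges to an equilibrium, whatever the ratio of the pond and climate time scales. With a finite number of ponds, the stable climates persist for times exponentially long in that number.

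## 1. Introduction

In summer the albedo of Arctic sea ice is controlled largely by the meltwater on its surface. Warming enlarges the ponds, and larger ponds absorb more sunlight. The strength of this feedback depends on geometry. Small ponds are compact, while ponds beyond about 100 m² become ramified, with boundaries of fractal dimension approaching 2 [2].

Ice-albedo feedback produces multiple equilibria in many conceptual models [3, 4], although the outcome depends on which processes are retained [5]. Sudakov, Vakulenko and Golden [1] brought pond geometry into such a model by coupling an energy balance equation to stochastic equations for pond sizes. They took the ponds to be infinitely fast, passed to the limit of small noise, and linearized the radiation law. In terms of two dimensionless parameters, recalled in Section 4.3, the resulting equation has three equilibria exactly when

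$$\tfrac12<v<1,\qquad v(1-v)<u<\tfrac14. \tag{1}$$

In this limit all ponds have the same size. Real ponds have a broad size distribution, which later geometric models reproduce [6, 7]. Bistability has also been found in the depth of a single pond [8]. To our knowledge, however, the bifurcations of the coupled model have not been determined at positive noise.

The closest rigorous results concern other systems. Bensid and Díaz [9] obtained an exact S-shaped curve for a simplified Budyko model. Cannarsa et al. [10] proved convergence and a bound of three equilibria for a two-layer model, which is a planar system. For mean field diffusions of gradient type, phase transitions are treated in [11, 12] and convergence in [13]. For cooperative mean field equations, Liu et al. [14] obtained lower bounds on the number of stationary states, together with connecting orbits. Cooperativity is also invoked in [1]. By itself it leads only to generic convergence [15], and it does not exclude oscillations [16].

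The aim of this work is a complete bifurcation analysis of the pond model with the full Stefan–Boltzmann law, arbitrary noise and arbitrary time scales. We first write the equilibrium equation as a Laplace integral and apply Descartes' rule of signs [17]. A maximum principle, in which the noise variance plays the role of time, then gives a unique critical noise level (Theorem 1) and extends (1) to all noise levels (Theorem 2). Next we combine Skorokhod's reflection formula [18] with the time reversal used by Loynes for queues [19], and show that every trajectory converges (Theorem 3). Finally we treat finitely many ponds (Theorem 4). These tools are classical. The new steps are the identity (9), the inequality (14) and the one-sided estimate (19).

## 2. Growth and area of melt ponds

### 2.1. Pond sizes

As in [1], each of $N$ ponds has a characteristic size $R_i$, which grows by melting and decreases by drainage:

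$$dR_i=(\delta(T)-\gamma R_i)\,dt+\sqrt2\,\kappa\,d\omega_i+dl_i,\qquad \delta(T)=\gamma r_0(T-T_b). \tag{2}$$

Here $T$ is the surface temperature, $T_b$ is the temperature of melt onset, and the $\omega_i$ are independent Wiener processes. The linear $\delta$ and constant $\gamma$ are those used to derive (1). The nondecreasing process $l_i$ increases only when $R_i=0$, and keeps the size nonnegative. In the Fokker–Planck equation this is a zero flux condition at $R=0$.

At fixed temperature the stationary density is

$$\pi_m(R)=\frac{\varphi((R-m)/s)}{s\,\Phi(m/s)}\quad (R\ge0),\qquad m=r_0(T-T_b),\quad s=\frac{\kappa}{\sqrt\gamma}, \tag{3}$$

where $\varphi$ and $\Phi$ are the standard normal density and distribution function. We call $s>0$ the noise level and write $\langle\cdot\rangle$ for averages over $\pi_m$. The family $\pi_m$ is stochastically increasing in $m$. It satisfies $\langle|R-m_+|\rangle=O(s)$ uniformly in $m$, where $m_+=\max(m,0)$.

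### 2.2. Pond area and albedo

A pond of size $R$ has area $C_0a(R)$. The law proposed in [1] is quadratic before the fractal transition at $R_F$ and linear after it:

$$a(R)=\min(R^2,R_FR). \tag{4}$$

We apply this law to each pond. In [1] the whole population switches at once. The two conventions agree in the limit $s\to0$, where (1) was obtained.

We need only the following property.

**(A)** $a(R)=\int_0^Ra'$, where $a'\ge0$ is bounded, right-continuous and not identically zero. Moreover, $a'$ is concave on $[0,R_F)$, nonincreasing on $[R_F,\infty)$, and $a'(R_F)\le a'(R_F-)$.

This also covers the capped law $\min(R^2,R_FR,a_{\max})$, which can keep the pond fraction below one.

Let $A_0>B_0$ be the albedos of ice and ponds. Let $S_{arc}$ be the Arctic area, and let $S_{rp}$ and $A_{rp}$ be the area and constant albedo of the rest of the planet. The planetary albedo $A$ satisfies $1-A=N^{-1}\sum_ic(R_i)$, where

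$$c(R)=c_0+ka(R),\qquad c_0=1-\frac{A_{rp}S_{rp}+A_0S_{arc}}{S_{rp}+S_{arc}},\qquad k=\frac{(A_0-B_0)C_0N}{S_{rp}+S_{arc}}.$$

Below, $c_0$ and $k$ are arbitrary positive numbers, and $L=\sup c'$.

Put $C(m)=\langle c\rangle$. Differentiating (3) and integrating by parts gives

$$C'(m)=s^{-2}\operatorname{Cov}(c,R)=\langle c'\rangle-\pi_m(0)\,(C-c_0),\qquad\text{so}\qquad 0<C'\le\langle c'\rangle. \tag{5}$$

The same calculation for the function $R$ gives $\operatorname{Var}R\le s^2$.

## 3. Energy balance model coupled to the ponds

The temperature obeys [1, 3]

$$\lambda\frac{dT}{dt}=-\epsilon\sigma T^4+\frac{\mu_0I_0}{4}(1-A),$$

where $\lambda$ is the thermal inertia, $\epsilon$ the emissivity, $\sigma$ the Stefan–Boltzmann constant and $\mu_0I_0/4$ the insolation. We measure time in units of $1/\gamma$ and set

$$x=r_0T,\qquad x_b=r_0T_b,\qquad \beta=\frac{r_0^4\mu_0I_0}{4\epsilon\sigma},\qquad \nu=\frac{\lambda\gamma r_0^3}{\epsilon\sigma}.$$

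The forcing $\beta$ increases with insolation and with the greenhouse effect. Fast ponds correspond to $\nu\to\infty$.

Until Section 4.6 we use the Fokker–Planck description, in which the average over ponds is an expectation:

$$\nu\dot x=\beta\,\mathbb E\,c(R_t)-x^4,\qquad dR_t=(x-x_b-R_t)\,dt+\sqrt2\,s\,d\omega+dl. \tag{6}$$

The state consists of $x\ge0$ and the law $\rho_t$ of $R_t$. We assume that $R_0$ has finite mean and is independent of $\omega$. Throughout, $m=x-x_b$ and $\pi^x=\pi_{x-x_b}$.

The equilibria of (6) are the pairs $(x,\pi^x)$ with

$$G(x):=\beta C(x-x_b)-x^4=0. \tag{7}$$

We have $G(0)>0$ and $G(+\infty)=-\infty$. An equilibrium is called simple, double or triple according to its order as a zero of $G$.

## 4. Analysis of the coupled system

### 4.1. Number of equilibria

We count the positive roots of

$$x^n=\beta C(x-x_b),\qquad n\in\{1,4\}. \tag{8}$$

Let $w(R)=\exp(-(R+x_b)^2/2s^2)$ for $R\ge0$, and $w(R)=0$ for $R<0$. Then $\pi^x(R)=e^{xR/s^2}w(R)/Z(x)$ with $Z(x)>0$. Define

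$$(If)(y)=s^{-2}\int_y^\infty f(R)\,dR.$$

For $x>0$, Fubini's theorem shows that replacing $f$ by $If$ divides $\int_{\mathbb R}e^{xy/s^2}f(y)\,dy$ by $x$. Therefore

$$Z(x)\left(\frac{\beta C(x-x_b)}{x^n}-1\right)=\int_{\mathbb R}e^{xy/s^2}\psi(y)\,dy,\qquad \psi=I^n(\beta cw)-w. \tag{9}$$

The integral converges for $x>0$, since $\psi$ has Gaussian decay on the right and polynomial growth on the left.

Clearly $\psi>0$ on $y<0$. On $y>0$ we have $(-s^2\partial_y)^nw=H_n(y+x_b)\,w$, where

$$H_1(X)=X,\qquad H_4(X)=X^4-6s^2X^2+3s^4.$$

Hence, on $y>0$,

$$\psi=I^n(gw),\qquad g(R)=\beta c(R)-H_n(R+x_b).$$

*The set $\{R>0: g'(R)>0\}$ is an interval, possibly empty.* The functions $H_1'=1$ and $H_4'=4X(X^2-3s^2)$ are convex on $X>0$. Each is nondecreasing to the right of any point $X>0$ where it is nonnegative. Suppose that $g'(R_1)>0\ge g'(R_2)$ with $R_1<R_2$. Then $H_n'(R_2+x_b)\ge\beta c'(R_2)\ge0$. By (A), $g'$ is therefore nonincreasing beyond $\max(R_2,R_F)$. If $R_2<R_F$, concavity of $g'$ gives $g'\le0$ on $[R_2,R_F)$, and there is no upward jump at $R_F$. In either case $g'\le0$ on $[R_2,\infty)$, as required.

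It follows that $g$ never takes the signs $-,+,-,+$ at four increasing points of $(0,\infty)$.

*The operator $I$ preserves this property.* Suppose that $If$ has these signs at $y_1<y_2<y_3<y_4$. Then the integrals of $f$ over $(y_1,y_2)$, $(y_2,y_3)$, $(y_3,y_4)$ and $(y_4,\infty)$ have the signs $-,+,-,+$, so $f$ takes them too.

Thus $\psi$ avoids this pattern on $(0,\infty)$. Being positive on $(-\infty,0)$, it avoids the pattern on the whole line, and so it has at most three sign changes.

Descartes' rule for Laplace integrals [17] states that the integral in (9) has no more zeros, counted with multiplicity, than $\psi$ has sign changes. To see this, multiply by $e^{-xy_0/s^2}$, where $y_0$ is a sign change, and differentiate in $x$. This removes one sign change, and Rolle's theorem completes an induction. We have proved:

**Lemma 1.** *For all $\beta,s,x_b,c_0>0$, Eq. (8) has at most three positive roots, counted with multiplicity.*

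### 4.2. Bifurcation curve and critical noise

The equilibria lie on the curve $\beta=J(x):=x^4/C(x-x_b)$. Introduce

$$\Gamma(x,s)=\frac{x\,C'(x-x_b)}{C(x-x_b)},\qquad \Gamma^*(s)=\sup_{x\ge0}\Gamma(x,s),\qquad \Gamma_0=\sup_{R>0}\frac{(R+x_b)\,c'(R)}{c(R)}. \tag{10}$$

Since $J'/J=(4-\Gamma)/x$, the curve turns back where $\Gamma>4$.

*Step 1. Large temperatures.* Let $m>2R_F$. Concavity of $c$ beyond $R_F$ gives $c'(R)\le c(m/2)/(m/2-R_F)$ for $R\ge m/2$. The density $\pi_m$ increases on $[0,m/2]$, so this interval contributes at most $\pi_m(m/2)\,c(m/2)$ to $\langle c'\rangle$. Also $c(m/2)\le2C$ and $\Phi(m/s)\ge\frac12$. By (5),

$$\Gamma\le(m+x_b)\left[\frac{2}{m-2R_F}+\frac4s\,\varphi\Big(\frac m{2s}\Big)\right].$$

Hence there is a constant $K$, independent of $s$, such that

$$\Gamma(x,s)\le3\quad\text{for }x\ge K(1+s). \tag{11}$$

In particular, $\max(\Gamma^*,3)$ is continuous in $s$. If $\Gamma^*>3$, the supremum is attained at some $x>0$.

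*Step 2. There is at most one pair of folds.* Put $\chi(m)=4C(m)/C'(m)-m$. This function does not involve $x_b$, and

$$\Gamma-4=\frac{4(x_b-\chi)}{m+\chi}. \tag{12}$$

Suppose that $\chi'(m_*)=0$ and $\chi_*:=\chi(m_*)>0$. For $m>-\chi_*$ let

$$\Lambda(m)=\log\frac{C(m)}{(m+\chi_*)^4}-\log\frac{C(m_*)}{(m_*+\chi_*)^4},\qquad \Lambda'=\frac{4(\chi_*-\chi)}{(m+\chi)(m+\chi_*)}.$$

Then $\Lambda$ has a zero of order at least three at $m_*$. Apply Lemma 1 with $\chi_*$ in place of $x_b$. It shows that the order is exactly three and that there is no other zero. Since $\Lambda$ runs from $+\infty$ to $-\infty$, we get $\Lambda'''(m_*)<0$, that is, $\chi''(m_*)>0$.

So every critical point of $\chi$ with a positive value is a nondegenerate minimum. Consequently, the compact set $\{\Gamma\ge4\}$, on which $\chi\le x_b$, has one of three forms:

- If $\Gamma^*<4$, it is empty.
- If $\Gamma^*=4$, it is a single point, at which $\Gamma_x=0$ and $\Gamma_{xx}<0$.
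- If $\Gamma^*>4$, it is an interval $[x_1,x_2]$, with $\Gamma>4$ inside and $\Gamma_x(x_1)>0>\Gamma_x(x_2)$.

*Step 3. Noise lowers $\Gamma^*$.* Let $\tau=s^2/2$. By (3), $C$ is a quotient of two solutions of the heat equation $U_\tau=U_{mm}$, with denominator $\Phi(m/s)$. Thus

$$C_\tau=C''+2hC',\qquad h=\partial_m\log\Phi(m/s).$$

Here $h>0$ and $h'<0$, because $\Phi$ is increasing and strictly log-concave. It follows that

$$\partial_\tau\log C=\frac{\Gamma_x}{x}+\frac{\Gamma(\Gamma-1)}{x^2}+\frac{2h\Gamma}{x}. \tag{13}$$

Apply $x\partial_x$ to (13). At a maximum of $\Gamma$ in $x$ we obtain

$$\Gamma_\tau=\Gamma_{xx}-\frac{2\Gamma(\Gamma-1)}{x^2}+2\Gamma\Big(h'-\frac hx\Big)<-\frac{2\Gamma(\Gamma-1)}{x^2}. \tag{14}$$

Let $0<s_0<s_1$ and $\Gamma^*(s_1)>3$. By (11), $\Gamma$ attains its maximum over $x\ge0$, $s_0\le s\le s_1$. If this happened at some $s>s_0$, we would have $\Gamma_\tau\ge0$ there, contradicting (14). Hence $\Gamma^*(s_0)>\Gamma^*(s_1)$.

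*Step 4. Large noise.* Suppose that $\Gamma^*(s)\ge4$ for all $s$. For $s\ge1$, (11) and (14) give $\Gamma_\tau<-3/(K^2\tau)$ at every global maximum in $x$. The argument of Step 3 then shows that $\Gamma^*+3K^{-2}\log\tau$ decreases for $\tau\ge\frac12$. This is impossible as $\tau\to\infty$. So $\Gamma^*(s)<4$ for some $s$.

*Step 5. Small noise.* If $\Gamma_0>4$, the function $(m+x_b)^4/c(m)$ strictly decreases between two positive values of $m$. Since $C(m)\to c(m_+)$ as $s\to0$, the same holds for $J$ when $s$ is small. Hence $\Gamma^*(s)>4$ for small $s$.

If $\Gamma_0\le4$, then (5) gives

$$\Gamma\le\frac{4x\,\langle c/(R+x_b)\rangle}{\langle c\rangle}\longrightarrow\frac{4(m+x_b)}{m_++x_b}\le4\qquad(s\to0),$$

uniformly for bounded $x$. Together with (11), this yields $\limsup_{s\to0}\Gamma^*\le4$. Step 3 then gives $\Gamma^*(s)<4$ for every $s>0$.

Thus $\Gamma^*-4$ vanishes exactly once if $\Gamma_0>4$, passing from positive to negative values. Otherwise it is always negative.

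*Step 6. Motion of the folds.* When $\Gamma^*>4$, put $\beta_+=J(x_1)$ and $\beta_-=J(x_2)$. Since $J'(x_j)=0$, Eq. (13) gives

$$-\frac{d}{d\tau}\log J(x_j)=\left(\frac{\Gamma_x}{x}+\frac{12}{x^2}+\frac{8h}{x}\right)\bigg|_{x=x_j}.$$

Each term on the right is positive at $x_1$, and is larger at $x_1$ than at $x_2$. So $\beta_+$ and $\beta_+/\beta_-$ decrease with $s$.

Steps 1–6 give the full classification.

**Theorem 1.** *Assume (A). There is a finite number $s_c\ge0$, positive if and only if $\Gamma_0>4$, for which the following cases are exhaustive.*

**(I)** *If $s>s_c$, then for every $\beta>0$ there is exactly one equilibrium, and it is simple.*

**(II)** *If $s=s_c>0$, then for every $\beta>0$ there is exactly one equilibrium. It is simple except at one value of $\beta$, where it is triple (a cusp).*

**(III)** *If $0<s<s_c$, there are two fold values $\beta_-<\beta_+$. There are exactly three equilibria for $\beta_-<\beta<\beta_+$, all simple. At $\beta=\beta_\pm$ there are one simple and one double equilibrium. For all other $\beta$ there is one simple equilibrium. Both $\beta_+$ and $\beta_+/\beta_-$ are strictly decreasing in $s$.*

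For the area law (4), the ratio defining $\Gamma_0$ exceeds 4 at a point $R<R_F$ exactly when $kR(x_b-R)>2c_0$. If it exceeds 4 at a point $R\ge R_F$, then $kR_F(x_b-3R_F)>4c_0$, which implies the previous inequality near $R_F$. Hence $s_c>0$ if and only if

$$k\hat R\,(r_0T_b-\hat R)>2c_0,\qquad \hat R=\min(R_F,\,r_0T_b/2). \tag{15}$$

### 4.3. Linearized radiation

For a direct comparison with (1), consider the linearized balance of [1]:

$$B_p(T-T_s)=(A_0-B_0)\,C_0N\langle a\rangle/S_{arc}.$$

Here $B_p>0$, $T_s$ is the pond-free equilibrium temperature, and $a$ is given by (4). The parameters in (1) are

$$b=\frac{(A_0-B_0)C_0Nr_0^2}{B_pS_{arc}},\qquad u=b(T_s-T_b),\qquad v=\frac{bR_F}{r_0}.$$

In this subsection we measure $R$, $m$ and $s$ in units of $r_0/b$. Then $a(R)=\min(R^2,vR)$, and the balance reads

$$m-M(m)=u,\qquad M=\langle a\rangle. \tag{16}$$

For $\alpha>0$, the equation $\alpha m=u+M(m)$ has at most three real roots with multiplicity. This is Lemma 1 with $n=1$, $\beta=1/\alpha$, $c=a+u+\alpha x_b$ and $x_b$ arbitrarily large.

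Suppose first that $v\ge1$. For $\alpha=1$, the derivative $g'=a'-1$ is negative and then nonnegative. So $g$ avoids the pattern $-,+,-$, and so does $\psi$, by the argument of Section 4.1. Hence (16) has at most two roots.

Now let $v<1$ and put $P=M'$. By (5), $P\le2v\operatorname{Var}R/s^2$ and $P\le\langle a'\rangle<2v$. So $P\to0$ as $m\to-\infty$ and $\limsup_{m\to+\infty}P\le v$, locally uniformly in $s$.

If $P'(m_*)=0$ and $P(m_*)>v$, then $M$ minus its tangent at $m_*$ has a triple zero and no other zero. It passes from positive to negative values, so $P''(m_*)<0$. As in Step 2, $m-M(m)$ is strictly increasing if $\sup P\le1$. Otherwise it has exactly one local maximum $u_+$, followed by one local minimum $u_-$.

We have $P_\tau=P''+2hP'+2h'P$, which is negative at a maximum. As in Step 3, $\sup P$ is continuous and strictly decreasing in $s$ while it exceeds $v$.

As $s\to0$, $M(m)\to a(m_+)$ uniformly, so $\sup P\to2v$. For $v>\frac12$, the limit $m-a(m_+)$ has the local maximum $\frac14$ and the local minimum $v(1-v)$.

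Finally, $vR-a(R)$ takes values in $[0,v^2/4]$, so its standard deviation is at most $v^2/8$. Equation (5) and $\operatorname{Var}R\le s^2$ give $P\le v+v^2/(8s)$. We have proved:

**Theorem 2.** *For every $s>0$, Eq. (16) has at most three roots. It has three distinct roots if and only if*

$$\tfrac12<v<1,\qquad s<s_c(v),\qquad u_-(v,s)<u<u_+(v,s).$$

*Here $s_c(v)$ is the unique noise level at which $\sup M'=1$, and*

$$0<s_c(v)\le\frac{v^2}{8(1-v)}.$$

*As $s\to0$, $u_+\to\frac14$ and $u_-\to v(1-v)$, which recovers (1).*

### 4.4. Convergence of trajectories

We return to (6), with arbitrary $\nu>0$. Skorokhod's formula [18], applied to $e^tR_t$, gives

$$R_t=\max_{0\le r\le t}\left[\int_{t-r}^te^{-(t-p)}\big(m(p)\,dp+\sqrt2\,s\,d\omega_p\big)+e^{-t}R_0\mathbf 1_{\{r=t\}}\right].$$

Consequently, two ponds driven by the same noise and by inputs $m$ and $\tilde m$ satisfy

$$R_t-\tilde R_t\le e^{-(t-t_0)}(R_{t_0}-\tilde R_{t_0})_++\int_{t_0}^te^{-(t-p)}(m-\tilde m)_+\,dp. \tag{17}$$

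Thus $\mathbb E\,c(R_t)$ is Lipschitz in the past of $x$ for the supremum norm, and Picard iteration gives a unique local solution. It stays in $x\ge0$, because $\dot x>0$ at $x=0$.

*Barriers.* Let $D(\rho,\tilde\rho)$ be the infimum of $\mathbb E(R-\tilde R)_+$ over couplings of $\rho$ and $\tilde\rho$. It is at most the mean of $\rho$. Suppose that $x<x_*$ on $[t_0,t_1]$ and

$$G(x_*)+\beta Le^{-(t_1-t_0)}D(\rho_{t_0},\pi^{x_*})<0. \tag{18}$$

Then $x<x_*$ at all later times. Indeed, use (17) to compare $R$ with the stationary pond at level $x_*$. At a first time when $x=x_*$, the quantity $\nu\dot x$ would be at most the left side of (18), which is impossible.

In the same way, if $x>x_*$ on $[t_0,t_1]$ and $G(x_*)>\beta Le^{-(t_1-t_0)}D(\pi^{x_*},\rho_{t_0})$, then $x>x_*$ at all later times.

Taking $t_0=t_1=0$ and $x_*$ large in (18) shows that $x$ is bounded. The solution is therefore global, and $\mathbb ER_t$ and $\dot x$ are bounded.

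*Time reversal.* Following Loynes [19], we read the noise backwards from time $t$. Let $\xi(r)=\sqrt2\,s\int_0^re^{-p}\,d\tilde\omega_p$, where $\tilde\omega$ is one fixed Wiener process, independent of $R_0$. The process $\xi$ is continuous on $[0,\infty]$, and $\sup|\xi|$ is integrable. For each $t$, $R_t$ has the same law as

$$\hat R_t=\max_{0\le r\le t}\left[\int_0^re^{-p}m(t-p)\,dp+\xi(r)+e^{-t}R_0\mathbf 1_{\{r=t\}}\right].$$

For a bounded continuous function $q$ on $[0,\infty)$, put

$$\mathcal R[q]=\max_{0\le r\le\infty}\left[\int_0^re^{-p}q(p)\,dp+\xi(r)\right].$$

If $t_j\to\infty$ and $m(t_j-\cdot)\to q$ locally uniformly, then $\hat R_{t_j}\to\mathcal R[q]$ almost surely and in $L^1$. Applying this to a stationary pond shows that $\mathcal R[m]$ has law $\pi_m$ when $m$ is constant.

*The temperature lingers at its extremes.* Let $\bar x=\limsup x(t)$, and choose $t_j\to\infty$ with $x(t_j)\to\bar x$. Along a subsequence, $x(t_j+\cdot)$ converges locally uniformly on $\mathbb R$ to a function $z\le\bar x$ with $z(0)=\bar x$. It satisfies

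$$\nu\dot z=\beta\,\mathcal C(t)-z^4,\qquad \mathcal C(t)=\mathbb E\,c\big(\mathcal R[z(t-\cdot)-x_b]\big),$$

and $\mathcal C$ is continuous. Since $z$ has a maximum at $0$, we have $\beta\,\mathcal C(0)=\bar x^4$.

Put $\eta=\bar x-z\ge0$. For $t\ge0$ and every $r$, splitting the integral at $p=t$ gives

$$\int_0^re^{-p}\eta(t-p)\,dp\le\int_0^t\eta(p)\,dp+\int_0^re^{-p}\eta(-p)\,dp.$$

The noise $\xi$ is the same for all $t$. Hence the maximum defining $\mathcal R$ can decrease by at most $\int_0^t\eta$ between times $0$ and $t$. Since $c$ is nondecreasing and $L$-Lipschitz,

$$\mathcal C(t)\ge\mathcal C(0)-L\int_0^t\eta(p)\,dp. \tag{19}$$

It follows that

$$\nu\dot\eta=z^4-\beta\,\mathcal C(t)\le\beta L\int_0^t\eta(p)\,dp,\qquad \eta(0)=0.$$

By Gronwall's inequality, $\eta=0$ for $t\ge0$. So $x$ spends arbitrarily long time intervals in every neighborhood of $\bar x$. The same argument with $\eta=z-\underline x$, and with the inequality for $\mathcal C$ reversed, applies to $\underline x=\liminf x(t)$.

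*The extremes coincide.* Suppose that $\underline x<\bar x$. By Lemma 1 there is $x_*\in(\underline x,\bar x)$ with $G(x_*)\ne0$. If $G(x_*)<0$, a sufficiently long stay near $\underline x$ gives (18), and so $\bar x\le x_*$. If $G(x_*)>0$, a long stay near $\bar x$ gives $\underline x\ge x_*$. Both conclusions are false.

Hence $x(t)$ tends to a limit $x_e$, and the equation for $z$ gives $G(x_e)=0$. By (17), $\rho_t\to\pi^{x_e}$ in the Wasserstein distance $W_1$.

### 4.5. Stability and the tipping threshold

Suppose that $G$ passes from positive to negative values at $x_e$. By stochastic monotonicity, both $D(\rho_0,\pi^{x_e+\varepsilon})$ and $D(\pi^{x_e-\varepsilon},\rho_0)$ are at most $W_1(\rho_0,\pi^{x_e})$. For small $\varepsilon$, the levels $x_e\pm\varepsilon$ are therefore barriers for all initial states close enough to the equilibrium. Then (17) gives $W_1(\rho_t,\pi^{x_e})\le W_1(\rho_0,\pi^{x_e})+\varepsilon$. With Section 4.4, this proves asymptotic stability.

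Now suppose that there are three equilibria $x_{cold}<x_{mid}<x_{warm}$, so that $G'(x_{mid})>0$. Take two solutions with the same $\rho_0$, and let $\Delta=x^{(2)}-x^{(1)}$ with $\Delta(0)>0$. While $\Delta>0$, (17) gives $R^{(2)}\ge R^{(1)}$, and hence $\dot\Delta\ge-\mathrm{const}\cdot\Delta$. So $\Delta>0$ for all time.

We claim that the two solutions cannot both tend to $x_{mid}$. Suppose they do. Then there are times $t_j\to\infty$ with $\Delta(t_j)=\min_{[0,t_j]}\Delta$, and thus $\dot\Delta(t_j)\le0$. If $r_j$ is a maximizer in the formula for $\hat R^{(1)}_{t_j}$, then

$$\hat R^{(2)}_{t_j}\ge\hat R^{(1)}_{t_j}+(1-e^{-r_j})\,\Delta(t_j). \tag{20}$$

For constant $m$, the function $\mathcal R[m]=\max_r[m(1-e^{-r})+\xi(r)]$ is convex and 1-Lipschitz in $m$. Let $\mathcal R$ be its value and $\theta$ its left derivative at $m=x_{mid}-x_b$. Every limit point $r\in[0,\infty]$ of the $r_j$ is a maximizer for $\mathcal R$. So $1-e^{-r}$ is a subgradient, and it is at least $\theta$.

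Since $\mathcal R$ has a density, $c'$ is almost surely continuous at $\mathcal R$. Dominated convergence gives $C'(x_{mid}-x_b)=\mathbb E[\theta\,c'(\mathcal R)]$. By (20) and Fatou's lemma,

$$\liminf_{j\to\infty}\frac{\nu\dot\Delta(t_j)}{\Delta(t_j)}\ge\beta\,\mathbb E[\theta\,c'(\mathcal R)]-4x_{mid}^3=G'(x_{mid})>0.$$

This contradicts $\dot\Delta(t_j)\le0$ and proves the claim.

For fixed $\rho_0$, the limit is thus nondecreasing in $x(0)$, and it equals $x_{mid}$ for at most one value of $x(0)$. Taking $\rho_0=\pi^{x_{mid}}$ shows that the middle equilibrium is unstable. We have proved:

**Theorem 3.** *Assume (A), and let $\nu,\beta,s>0$ be arbitrary. Every solution of (6) converges to an equilibrium, with $\rho_t$ converging in $W_1$. A unique equilibrium is globally asymptotically stable.*

*If there are three equilibria, the outer two are asymptotically stable and the middle one is unstable. For each $\rho_0$ there is then a threshold $x_\dagger\in[0,\infty]$. The solution tends to the cold equilibrium if $x(0)<x_\dagger$, and to the warm one if $x(0)>x_\dagger$.*

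### 4.6. A finite number of ponds

We now restore $N^{-1}\sum_ic(R_i)$ in place of $\mathbb E\,c(R_t)$ in (6). Start at a root $x_e$ of $G$, with independent pond sizes of law $\pi^{x_e}$. Let $x_*>x_e$ satisfy $G(x_*)<0$, and suppose that

$$\Theta:=\frac{\sqrt N\,|G(x_*)|}{\beta Ls}\ge1.$$

Let $\tilde R_i$ be independent stationary ponds at level $x_*$, driven by the noises $\omega_i$, with $\tilde R_i(0)\ge R_i(0)$. By (17), $\tilde R_i\ge R_i$ until $x$ first reaches $x_*$. At that moment $\dot x\ge0$, which forces

$$F:=\frac{\sqrt N}{Ls}\Big(\frac1N\sum_ic(\tilde R_i)-C(x_*-x_b)\Big)\ge\Theta.$$

The vector $\tilde R$ is a reversible diffusion with stationary law $\Pi=(\pi^{x_*})^{\otimes N}$ and Dirichlet form $\mathcal E(f)=s^2\int|\nabla f|^2\,d\Pi$. We use two standard facts.

First, $\Pi$ has a potential with Hessian $s^{-2}\mathrm{Id}$ on a convex set. It therefore satisfies Gaussian concentration [20]. Since $F$ has mean zero and $|\nabla F|\le1/s$, this gives $\Pi(F>y)\le e^{-y^2/2}$ for $y\ge0$.

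Second, let $H$ be the hitting time of a closed set, and let $f\ge1$ on that set. For the stationary process,

$$\mathbb E\,e^{-H/t}\le\int f^2\,d\Pi+t\,\mathcal E(f).$$

This is the variational principle for the equilibrium potential [21, Chs. 2 and 4].

Take the set $\{F\ge\Theta\}$ and $f=\min(1,(F-\Theta+1)_+)$. Both $f^2$ and $s^2|\nabla f|^2$ are bounded almost everywhere by the indicator of $\{F>\Theta-1\}$. Also $\mathbb P(H\le t)\le e\,\mathbb E\,e^{-H/t}$. A lower barrier is treated symmetrically, and we obtain:

**Theorem 4.** *Start the system of $N$ ponds as above. Suppose that $x_*>x_e$ and $G(x_*)<0$, or that $0<x_*<x_e$ and $G(x_*)>0$. If $\Theta\ge1$, then for all $\nu,t>0$,*

$$\mathbb P\big(x\text{ reaches }x_*\text{ by time }t\big)\le e\,(1+t)\,e^{-(\Theta-1)^2/2}.$$

For fixed $c$, $x_b$, $\beta$ and $s$, each stable climate therefore persists for a time exponential in $N$.

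## 5. Discussion

### 5.1. Spread of pond sizes and hysteresis

Noise has two effects in Theorem 1. It lowers the forcing $\beta_+$ at which the cold state disappears, so a model with identical ponds overestimates the forcing needed for tipping. It also narrows the hysteresis loop, measured by $\beta_+/\beta_-$, and removes it at a finite noise level. The transition to three equilibria, described in [1] as a possible pitchfork, is organized by two folds that meet at a single cusp.

Theorem 2 gives a simple necessary condition for bistability in the linearized model. In the original units it is $s/R_F<v/(8(1-v))$. For example, when $v=3/4$, three equilibria are impossible once $s\ge3R_F/8$.

### 5.2. Time scales and tipping

The thermal inertia can move the threshold $x_\dagger$. It changes neither the equilibria nor their stability, and it cannot produce sustained oscillations.

The barrier argument also rules out rate-induced tipping [22] from the cold branch. Start at any equilibrium with $x<x_1$, and let $\beta(t)<\beta_+$ vary continuously at any speed. Since $D(\rho_0,\pi^{x_1})=0$ and $\beta(t)C(x_1-x_b)<x_1^4$, the temperature never reaches $x_1$.

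These statements concern the conceptual model. The proofs use a constant drainage rate, a linear melting rate and additive noise. The model omits pond coalescence, and it omits the seasonal cycle and heat transport, which can suppress bistability [5].

## 6. Conclusions

We have determined the equilibria and the long time behavior of the melt pond climate model without assuming small noise, linear radiation or fast ponds. The model has at most one hysteresis loop. For the fractal area law, the loop exists exactly when (15) holds and the noise is below a unique critical level. Every trajectory converges to an equilibrium, and for a given initial pond distribution a single temperature threshold separates the cold and warm outcomes. Whether this picture survives temperature dependent drainage or seasonal forcing remains open.
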